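# Limit laws for word length and a question of Erschler and Zheng

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erschler and Zheng asked whether, on every group with controlled Følner pairs, the word length of a simple random walk divided by its mean converges in distribution. We show that the answer is no. The counterexample is a central extension of the lamplighter group, on which convergence fails for every finite generating set and every simple random walk. We also prove convergence, for all word metrics, on a class of groups that contains the solvable Baumslag–Solitar groups and the polycyclic groups $\mathbb Z^d\rtimes_A\mathbb Z$ with $A$ hyperbolic.

*Keywords:* controlled Følner pairs; lamplighter group; polycyclic group; random walks on groups; rate of escape; word metric

## 1. Introduction

The distance travelled by a random walk is one of the basic links between probability and the geometry of a group. Its order of magnitude is known for many groups. Much less is known about its distribution, which can depend on the generating set. This paper concerns diffusive walks, for which the distance after $n$ steps is of order $\sqrt n$.

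Let $\{X_n,n\ge0\}$ be a simple random walk on an infinite finitely generated group, and let $|\cdot|$ be a word length. Set
$$L(n)=\mathbb E|X_n|,\qquad T_n=|X_n|/L(n).$$
The group has *controlled Følner pairs* (Tessera [10]) if, for some $C$ and every integer $r\ge1$, there are nonempty finite sets $F'_r\subset F_r$ with
$$F'_r\,\mathbb B(r)\subset F_r\subset\mathbb B(Cr),\qquad \#F_r\le C\,\#F'_r .$$
Here $\mathbb B(r)$ is the ball of radius $r$ about the identity. The property does not depend on the generating set. It holds for polycyclic groups, solvable Baumslag–Solitar groups and lamplighter groups over $\mathbb Z$ with finite lamps.

Erschler and Zheng [5, Question 6.1] asked whether this property implies that $T_n$ converges in distribution to a law with a positive density on $(0,\infty)$. The conclusion holds for nilpotent groups, and they proved it for these lamplighter groups. Related limit laws are due to Bertacchi [1] for Diestel–Leader graphs, and to Brofferio, Salvatori and Woess [4] for the Riemannian distance on Sol. For word metrics on polycyclic groups of exponential growth, the results we know give the order $\sqrt n$ and tail estimates, but no limit law (Revelle [9], Thompson [11], Brieussel, Tessera and Zheng [2]).

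Theorem 2.4 answers the question in the negative. Our group is a central extension of the lamplighter group, of the kind introduced by Hall [7], in which two lamps commute unless their distance belongs to a sparse set. Sparse scales were used by Brieussel and Zheng [3] to change the order of growth of $L(n)$. Here the order stays $\sqrt n$, while the law of $T_n$ oscillates. Since the oscillation only affects constants, it cannot be transferred between generating sets by comparing metrics. We obtain it for all generating sets by showing that, in every word metric on the lamplighter group, a long backtrack costs a positive fraction of its length. The local modifications used for this are in the spirit of van den Berg and Kesten [12].

Theorem 2.1 gives a positive answer for a class of abelian-by-cyclic groups. It extends the lamplighter case to Baumslag–Solitar groups and to mapping tori of hyperbolic toral automorphisms. The difficulty is that an element of these groups has many digit expansions, related by carries, and a geodesic optimizes over all of them. We represent elements by homoclinic points of a compact group automorphism, as in Lind and Schmidt [8], and approximate the word length by an ergodic sum.

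The results are stated in Section 2 and proved in Section 3. A splitting lemma used in both proofs is in the Appendix.

### 1.1. Notation

Each group below has a surjective homomorphism onto $\mathbb Z$, called the *height*. We write $H_n$ for the height of $X_n$, and set
$$\sigma^2=\mathbb EH_1^2,\qquad R_n=\max_{i\le n}H_i-\min_{i\le n}H_i .$$
The *range* of a word, or of the walk, is the interval between the least and greatest heights of its prefixes. A word has a *descent of $r$* if some prefix is at least $r$ higher than a longer prefix.

Intervals of heights consist of integers. The letter $C$ denotes constants that may depend on the group, the generators and the walk. We write $Y_n=o_p(a_n)$ if $Y_n/a_n\to0$ in probability, and $\Rightarrow$ for convergence in distribution.

## 2. Word length of diffusive random walks

We make the following assumption throughout.

**A1.** The length $|\cdot|$ comes from a finite symmetric generating set $S$. The walk starts at the identity, and its increments are independent with a common symmetric law $\mu$ whose support is finite and generates the group.

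No relation between $S$ and $\mu$ is required.

### 2.1. Limit law for abelian-by-cyclic groups

Let $\mathsf R=\mathbb Z[t,t^{-1}]$ and let $B$ be a $d\times d$ matrix over $\mathsf R$. Define $M=\mathsf R^d/B\mathsf R^d$ and $\Gamma=M\rtimes\mathbb Z$, with product
$$(x,k)(x',k')=(x+t^kx',\,k+k').$$
The height of $(x,k)$ is $k$. We also write $t$ for the element $(0,1)$.

**A2.** The module $M$ is nonzero, and $\det B$ has no zero on the unit circle.

*Example.* Let $q\ge2$. The choice $B=q$ gives the lamplighter group with lamps in $\mathbb Z/q\mathbb Z$, and $B=t-q$ gives $\mathrm{BS}(1,q)$. If $A\in\mathrm{GL}_d(\mathbb Z)$ has no eigenvalue of modulus one, then $B=tI-A$ gives $\mathbb Z^d\rtimes_A\mathbb Z$. For $d=2$ these are the standard groups of Sol geometry.

Let $W$ be a standard Brownian motion and put $\rho=\max_{[0,1]}W-\min_{[0,1]}W$.

**Theorem 2.1.** *Assume A1–A2. There are constants $c_0,c_1>0$, depending only on $\Gamma$ and $S$, such that*
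$$\mathbb E\,\Big|\,|X_n|-c_1|H_n|-c_0(R_n-|H_n|)\,\Big|=o(\sqrt n).$$
*Consequently*
$$\frac{|X_n|}{\sqrt n}\Rightarrow D:=\sigma\big(c_1|W_1|+c_0(\rho-|W_1|)\big),\qquad \frac{L(n)}{\sqrt n}\to\mathbb ED,\qquad T_n\Rightarrow\frac D{\mathbb ED}.$$

*Proof.* See Section 3.1. ∎

### 2.2. The law of $D$

The next result shows that the limit has the property requested in [5].

**Proposition 2.2.** *The variable $D$ has a positive density on $(0,\infty)$, and $\mathbb ED=\sigma(c_0+c_1)\sqrt{2/\pi}$.*

*Proof.* The reflection principle gives the density of $(\min W,\max W,W_1)$ as a series of Gaussian terms (see Feller [6]). This density is real analytic on the connected region $\{(a,b,w):a<0<b,\ a<w<b\}$, so it is positive almost everywhere there. The variable $D$ is a piecewise linear function of this triple, and maps each of the two pieces onto $(0,\infty)$. Its law is therefore equivalent to Lebesgue measure on $(0,\infty)$. Finally, $\mathbb E\rho=2\mathbb E|W_1|=2\sqrt{2/\pi}$. ∎

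### 2.3. A group with no limit law

Put $m_s=2^{s^2}$ for $s\ge1$. For finitely supported $x,x':\mathbb Z\to\mathbb F_2$, write $(t^kx)(i)=x(i-k)$ and
$$\beta_s(x,x')=\sum_{i\in\mathbb Z}x(i+m_s)\,x'(i),\qquad\beta=(\beta_s)_{s\ge1}.$$
Let $G$ be the set of triples $(x,u,k)$, where $x$ is as above, $u=(u_s)_{s\ge1}$ is a finitely supported sequence in $\mathbb F_2$, and $k\in\mathbb Z$ is the height. Since $\beta$ is bilinear and shift invariant, the product
$$(x,u,k)(x',u',k')=\big(x+t^kx',\ u+u'+\beta(x,t^kx'),\ k+k'\big)$$
makes $G$ a group. Forgetting $u$ defines a homomorphism $g\mapsto\bar g$, with central kernel, onto the lamplighter group given by $B=2$.

**Proposition 2.3.** *The group $G$ is generated by $a=(\delta_0,0,0)$ and $t=(0,0,1)$, and it has controlled Følner pairs.*

*Proof.* The commutator of $a$ and $t^{m_s}at^{-m_s}$ is the central element whose only nonzero coordinate is $u_s$. Hence $a$ and $t$ generate $G$, and this element has length at most $4m_s+4$. Summing over the coordinates gives
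$$|(0,u,0)|\le Cm_s\quad\text{if } u_{s'}=0\text{ for all }s'>s. \tag{1}$$

Let $F_r$ consist of the triples with $\operatorname{supp}x\subset[-2r,2r]$, $|k|\le2r$, and $u_s=0$ whenever $m_s>4r$. Let $F'_r$ be the subset on which $|k|\le r$. The product formula gives $F'_r\mathbb B(r)\subset F_r$, and clearly $\#F_r\le2\,\#F_r'$. To reach an element of $F_r$, set $x$ and $k$ in $Cr$ steps and then correct $u$ using (1). Thus $F_r\subset\mathbb B(Cr)$. ∎

**Theorem 2.4.** *Let $S$ and $\mu$ satisfy A1 on $G$. Let $D$ be the limit in Theorem 2.1 for their images in the lamplighter group. Then $T_n\Rightarrow D/\mathbb ED$ along $n=m_{s-1}m_s$, but not along any subsequence of $n=m_s^2$. In particular, $T_n$ does not converge in distribution. The sequence $L(n)/\sqrt n$ does not converge either.*

*Proof.* See Section 3.2. ∎

*Remark.* The sequence $T_n$ is tight, and $T_{n+1}-T_n\to0$ in probability. Its set of limit laws is therefore connected, and so it is uncountable.

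*Remark.* We do not settle the question within the class of finitely presented groups, nor for polycyclic groups in general.

## 3. Proofs

### 3.1. Proof of Theorem 2.1

Identify $\mathsf R^d$ with the finitely supported sequences $\mathbb Z\to\mathbb Z^d$. For each $(x,k)\in S\cup\operatorname{supp}\mu$, fix a representative of $x$ in $\mathsf R^d$. Choose an integer $K\ge1$ such that $[-K,K]$ contains these heights $k$, the supports of these representatives, and all exponents occurring in $B$.

A *path* is a word in $S$ together with a starting height $j$. If the word represents $(x,k)$, the path ends at height $j+k$ and has *charge* $t^jx$. A *step* is a path with one letter. The charge of a path is the sum of the charges of its steps, so it does not depend on their order. Adding the chosen representatives instead gives the *lifted charge* in $\mathsf R^d$.

We use two operations repeatedly.

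* A path ending at $j$ can be joined to one starting at $j'$ by a word for $t^{j'-j}$. This costs at most $C|j-j'|$ letters and adds no charge.
* If $p\in\mathsf R^d$ is supported within a bounded distance of a visited height, its class can be added to the charge by inserting at most $C\|p\|_1$ letters.

We now choose digits. By A2, convolution by $B$ is invertible on bounded real sequences, and the kernel of $B^{-1}$ decays exponentially. For $x\in M$ represented by $p$, put
$$\xi(x)=B^{-1}p \bmod 1\ \in(\mathbb R^d/\mathbb Z^d)^{\mathbb Z}.$$
This defines a homomorphism on $M$. Let $\Omega$ be the closure of its image, $\lambda$ the Haar probability measure on $\Omega$, and $\theta$ the shift. Thus $\theta^z\xi(x)=\xi(t^{-z}x)$.

Fix $\alpha\in(1/3,2/3)$ such that no coordinate has an atom at $\alpha$ under $\lambda$. For $\xi\in\Omega$, let $\eta(\xi)$ be its lift with coordinates in $[\alpha-1,\alpha)$, and set
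$$\omega(\xi)=B\eta(\xi).$$
Since $B\xi=0$ on $\Omega$, the sequence $\omega(\xi)$ is integer valued. It is uniformly bounded, and each of its entries is continuous at $\lambda$-almost every $\xi$.

Suppose that $\xi=\xi(x)$ and that $p$ represents $x$. The sequence $\gamma=B^{-1}p-\eta(\xi)$ is integer valued. Coordinatewise, $|\gamma|\le3|B^{-1}p|$, and $\gamma=0$ wherever $|B^{-1}p|<1/3$. Hence
$$p=\omega(\xi)+B\gamma,\qquad\|\gamma\|_1\le C\|p\|_1, \tag{2}$$
and $\gamma$ is supported within $C\log(2+\|p\|_1)$ of $\operatorname{supp}p$. In particular, $\omega(\xi(x))$ represents $x$. Thus $\xi$ is injective and $\Omega\ne\{0\}$.

For $g=(x,k)$, let $J(g)$ be the smallest interval containing $0$, $k$ and the support of $\omega(\xi(x))$. Writing the digits one at a time shows that $|g|\le C\,\#J(g)$. If a word of length $N$ in $S\cup\operatorname{supp}\mu$ represents $g$, then $J(g)$ lies within $C\log(2+N)$ of its range. Therefore
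$$|X_n|\le C\big(R_n+\log(2+n)\big). \tag{3}$$

For an integer $\ell>4K$ and $\xi\in\Omega$, consider paths whose charge is the class of $\omega(\xi)\mathbf 1_{[0,\ell)}$. Among these paths, define

* $e^\ell_1(\xi)$ as the least length of a path from $0$ to $\ell$;
* $e^\ell_{-1}(\xi)$ as the least length of a path from $\ell$ to $0$;
* $e^\ell_0(\xi)$ as the least length of a closed path visiting both $0$ and $\ell$.

These functions are continuous $\lambda$-almost everywhere and take values in $[\ell/K,C\ell]$.

Lemma 3.1 below approximates $|g|$ by a sum of these local costs, and Lemma 3.2 evaluates such sums for $g=X_n$. We first deduce the theorem from the two lemmas.

The event $\{\omega(\xi)(0)\neq0\}$ has positive $\lambda$-measure. Otherwise shift invariance would give $\eta=B^{-1}\omega=0$ almost surely, although $\Omega\ne\{0\}$. Applied to the indicator of this event, Lemma 3.2 shows that $J(X_n)$ contains all but $o_p(\sqrt n)$ points of the range of the walk. We already know that $J(X_n)$ exceeds that range by $O(\log n)$ points.

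Put $c^\ell_\varphi=\ell^{-1}\int e^\ell_\varphi\,d\lambda$ for $\varphi\in\{-1,0,1\}$. For fixed $\ell$, the two lemmas and (3) give
$$\Big|\,|X_n|-c^\ell_{\operatorname{sgn}H_n}|H_n|-c_0^\ell(R_n-|H_n|)\Big|\le\frac{CR_n}{\ell}+o_p(\sqrt n).$$
Let $\ell\to\infty$ along a sequence on which each $c^\ell_\varphi$ has a limit $c_\varphi\in[1/K,C]$. These limits do not involve $\mu$. We obtain
$$|X_n|=c_{\operatorname{sgn}H_n}|H_n|+c_0(R_n-|H_n|)+o_p(\sqrt n).$$
By Doob's inequality, $R_n/\sqrt n$ is bounded in $L^2$. In view of (3), the error is therefore $o(\sqrt n)$ in $L^1$.

Since $X_n^{-1}$ has the law of $X_n$, we have $\mathbb E[|X_n|;H_n>0]=\mathbb E[|X_n|;H_n<0]$. Dividing by $\sqrt n$ and using the symmetry of $H$ gives $c_{-1}=c_1$. The remaining assertions follow from Donsker's theorem. ∎

#### 3.1.1. Approximation by local costs

**Lemma 3.1.** *Let $g=(x,k)$ and $\xi=\xi(x)$. Put $\varphi(z)=1$ if $0\le z<k$, $\varphi(z)=-1$ if $k\le z<0$, and $\varphi(z)=0$ otherwise. Then, with $C$ independent of $\ell$,*
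$$\Big|\,|g|-\frac1\ell\sum_{z\in J(g)}e^\ell_{\varphi(z)}(\theta^z\xi)\Big|\le C\Big(\frac{|g|}{\ell}+\ell+\log(2+|g|)\Big).$$

*Proof.* We first bound $|g|$ from above. Fix a residue class modulo $\ell$. For each $z\in J(g)$ in this class, take a path realizing $e^\ell_{\varphi(z)}(\theta^z\xi)$ and raise it by $z$. Its charge is then the class of $\omega(\xi)\mathbf 1_{[z,z+\ell)}$.

The paths with $\varphi(z)\ne0$ concatenate to a path that starts within $\ell$ of $0$ and ends within $\ell$ of $k$. If there are none, then $|k|<\ell$, and we use an empty path at an endpoint of one of the windows $[z,z+\ell]$ within $\ell$ of $0$. If there is no window at all, then $|g|\le C\ell$ already.

Now insert the closed paths, working outwards. Each can be cyclically rotated to start at a height already visited. Fewer than $\ell$ digits remain to be written, all at the left end of $J(g)$. Writing them and correcting the endpoints costs at most $C\ell$. Averaging over the residue classes gives the upper bound.

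For the lower bound, take a geodesic word for $g$, with lifted charge $p$, and let $\gamma$ be as in (2). Define
$$w(z)=\#\{\text{steps starting within }K\text{ of }z\}+\sum_{|j-z|\le K}\|\gamma(j)\|_1 .$$
Then $\sum_zw(z)\le C|g|$.

Call $z$ *regular* if $[z-K,z+\ell+K]$ lies in the range of the geodesic and contains neither $0$ nor $k$. All but $C(\ell+\log(2+|g|))$ points of $J(g)$ are regular.

Fix a regular $z$ and put $I=[z,z+\ell)$. The steps starting in $I$ form runs of consecutive steps. Each run starts and ends within $K$ of an endpoint of $I$. No step jumps over $I$, so each run starts on the side where the preceding run ended. The first run starts on the side facing $0$, the last ends on the side facing $k$, and both sides are reached.

Join the runs through the heights $z$ and $z+\ell$. At a cost of at most $C(w(z)+w(z+\ell))$, this produces a path with the endpoints and visits required for type $\varphi(z)$.

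Let $p_I$ be the total lifted charge of the runs. Both $p_I-p\mathbf 1_I$ and $(B\gamma)\mathbf 1_I-B(\gamma\mathbf 1_I)$ are supported within $K$ of the endpoints of $I$. Their norms are at most $C(w(z)+w(z+\ell))$. By (2), a correction of this size turns the charge into the class of $\omega(\xi)\mathbf 1_I$. Hence
$$e^\ell_{\varphi(z)}(\theta^z\xi)\le\#\{\text{steps starting in }I\}+C\big(w(z)+w(z+\ell)\big).$$
The sum of the right side over regular $z$ is at most $\ell|g|+C|g|$. Each other $z\in J(g)$ contributes at most $C\ell$. Dividing by $\ell$ finishes the proof. ∎

#### 3.1.2. Equidistribution of the digits

**Lemma 3.2.** *Write $X_n=(x_n,H_n)$. If $f$ is a bounded Borel function on $\Omega$ that is continuous $\lambda$-almost everywhere, then*
$$\max_U\Big|\sum_{z\in U}\Big(f(\theta^z\xi(x_n))-\int f\,d\lambda\Big)\Big|=o_p(\sqrt n),$$
*where $U$ runs over the subintervals of the range of the walk up to time $n$.*

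*Proof.* Since $f$ is bounded and $R_n/\sqrt n$ is tight, it suffices to treat the intersection $U$ of the range with $[a\sqrt n,a'\sqrt n]$, for fixed $a<a'$. We can bound a real $f$ above and below by continuous functions with nearly equal integrals. By the Stone–Weierstrass theorem, it then suffices to treat a nontrivial character $\chi$ of $\Omega$.

The character $\psi=\chi\circ\xi$ of $M$ is nontrivial, because $\xi(M)$ is dense. The decay of $B^{-1}$ gives
$$\psi(t^jy)\to1\quad\text{as }|j|\to\infty,\qquad\text{for every }y\in M. \tag{4}$$
If $\psi$ were trivial on $(t-1)M$, it would be $t$-invariant, and (4) would make it trivial. So we may choose $y\in(t-1)M$ with $\psi(y)\ne1$.

The elements $(y,0)$ and $(ty,0)$ are commutators, and we apply Lemma A.1 to this pair. In the definition of $U$, replace the range by that of the skeleton. This changes $O(1)$ terms and makes $U$ measurable with respect to the $\sigma$-field $\mathcal G$ of that lemma.

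Let $\nu_z$ count the free blocks whose contribution to $x_n$ is either $0$ or $t^zy$. These include the blocks labelled $y$ at height $z$ and those labelled $ty$ at height $z-1$. One of these two heights is even.

Apply Lemma A.1(ii) at the first time the skeleton comes within $bK$ of $z$. For fixed $v$, only $O(1)$ points are first approached during the last $v$ blocks. It follows that, for every fixed $A$,
$$\mathbb E\,\#\{z\in U:\nu_z<A\}=o(\sqrt n).$$

By (4), there are $z_0$ and $q<1$ such that
$$\tfrac12\big|1+\psi(y)\overline{\psi(t^{z-z'}y)}\big|\le q\qquad\text{when }|z-z'|\ge z_0 .$$
For such a pair, conditional independence of the free blocks gives
$$\Big|\mathbb E\big[\psi(t^{-z}x_n)\overline{\psi(t^{-z'}x_n)}\,\big|\,\mathcal G\big]\Big|\le q^{\nu_z}.$$
Summing over $z,z'\in U$, we obtain
$$\mathbb E\Big|\sum_{z\in U}\chi(\theta^z\xi(x_n))\Big|^2\le(a'-a)^2q^An+o(n).$$
Since $A$ is arbitrary, the lemma follows. ∎

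### 3.2. Proof of Theorem 2.4

Lengths in the lamplighter group are measured using the image $\bar S$ of $S$. Choose $K$ and $s_0$ such that every $(y,u,k)\in S\cup\operatorname{supp}\mu$ has $|k|\le K$, $\operatorname{supp}y\subset[-K,K]$, and $u_s=0$ for $s\ge s_0$.

Consider a product of elements $(y_i,u^{(i)},k_i)$, and put $h_i=k_1+\dots+k_{i-1}$. Its central coordinate is
$$u=\sum_iu^{(i)}+\sum_{i<j}\beta(t^{h_i}y_i,t^{h_j}y_j). \tag{5}$$
Thus, for a word in $S\cup\operatorname{supp}\mu$ and for $s\ge s_0$,
$$u_s=1\quad\Longrightarrow\quad\text{the word has a descent of }m_s-2K. \tag{6}$$
It follows that $X_n\in F_r$ for some $r\le C(1+R_n)$. Hence $|X_n|\le C(1+R_n)$, and the sequence $|X_n|/\sqrt n$ is uniformly integrable.

We always have $|X_n|\ge|\bar X_n|$. For a reverse bound, lift a geodesic word for $\bar X_n$ to $G$ and correct its central coordinate. For large $s$, (1) and (6) give
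$$|X_n|\le|\bar X_n|+Cm_{s-1}\qquad\text{if }\max\big(R_n,K|\bar X_n|\big)<m_s-2K. \tag{7}$$

Along $n=m_{s-1}m_s$, we have $m_{s-1}=o(\sqrt n)$ and $\sqrt n=o(m_s)$. Theorem 2.1 and (7) give $|X_n|/\sqrt n\Rightarrow D$. By uniform integrability, $L(n)/\sqrt n\to\mathbb ED$ and $T_n\Rightarrow D/\mathbb ED$ along this sequence.

From now on, let $m=m_s$ and $n=m^2$. Every subsequence has a further subsequence along which
$$\big(|\bar X_n|/m,\ |X_n|/m\big)\Rightarrow(D,D'),$$
where $D'\ge D$. Put $r_0=\frac12\min(c_0,c_1,1/K)$. By Theorem 2.1, $R_n\le m/2+o_p(m)$ on the event $\{|\bar X_n|<r_0m\}$. Therefore (7) shows that $D'=D$ almost surely on $\{D<r_0\}$. Hence
$$\mathbb P(D'\le r)=\mathbb P(D\le r),\qquad 0<r<r_0. \tag{8}$$

Below we define events $E_n$ whose probabilities are bounded away from zero for large $n$. Lemma 3.3 shows that, on $E_n$, the coordinate $u_s$ of $X_n$ equals $1$ with probability bounded away from zero. By (6), every word for $X_n$ then has a descent of $m/2$. Lemma 3.4 shows that such a word is longer than $|\bar X_n|$ by at least $\kappa m$, where $\kappa>0$ is fixed.

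It follows that $\mathbb P(D'\ge D+\kappa)>0$. Along our subsequence, therefore,
$$L(n)/\sqrt n\to\mathbb ED'>\mathbb ED,\qquad T_n\Rightarrow D'/\mathbb ED'.$$
If $D'/\mathbb ED'$ had the law of $D/\mathbb ED$, then (8) would give
$$\mathbb P(D\le r)=\mathbb P\Big(D\le r\,\frac{\mathbb ED}{\mathbb ED'}\Big),\qquad0<r<r_0 .$$
This contradicts Proposition 2.2. The theorem is thus reduced to the two lemmas. ∎

#### 3.2.1. The central coordinate

Apply Lemma A.1 on $G$ to the single commutator
$$at^2a^{-1}t^{-2}=(y,0,0),\qquad y=\delta_0+\delta_2,$$
and let $b$ be the block length. Let $\zeta$ be the piecewise linear function with values $0,3,0,3$ at the times $0,\frac13,\frac23,1$. Define
$$E_n=\big\{|H_i-m\,\zeta(i/n)|<m/100\text{ for all multiples }i\le n\text{ of }b\big\}.$$
This event belongs to $\mathcal G$. By Donsker's theorem and the full support of Wiener measure, $\liminf\mathbb P(E_n)>0$.

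**Lemma 3.3.** *We have $\mathbb P\big(E_n\cap\{u_s(X_n)=1\}\big)\ge\frac14\mathbb P(E_n)-o(1)$.*

*Proof.* On $E_n$, the skeleton comes within $bK$ of $2m+2$ before time $n/4$. It also comes within $bK$ of $m$ between times $n/3$ and $2n/3$. Both heights are even.

By Lemma A.1(ii), outside an event of probability $o(1)$ there are then two free blocks: one at height $2m+2$ before time $n/3$, and one at height $m$ after time $n/3$. Choose the first of each kind, and condition on $\mathcal G$ and on all other blocks.

By (5), $u_s(X_n)$ is a multilinear polynomial over $\mathbb F_2$ in the two remaining independent fair bits. The coefficient of their product is
$$\beta_s(t^{2m+2}y,t^my)=\sum_iy(i-2)\,y(i)=1 .$$
So at least one of the four assignments gives $u_s(X_n)=1$. ∎

#### 3.2.2. The cost of a descent

**Lemma 3.4.** *There is $\kappa>0$ such that the following holds on $E_n$, outside an event of probability $o(1)$. Every word in $\bar S$ that represents $\bar X_n$ and has a descent of $m/2$ has length at least $|\bar X_n|+\kappa m$.*

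*Proof.* Write $\bar X_n=(x,k)$. On $E_n$, for large $n$, the support of $x$ lies in $[-m/32,k+m/32]$, and $|\bar X_n|\le(C_0-1)m$ for a constant $C_0$. We may therefore assume that the word has length at most $C_0m$. We will shorten it by $\kappa m$ letters, using the path operations of Section 3.1. Since lamps take only two values, any correction in a bounded interval near a visited height has bounded cost.

*Step 1: words that go far outside $[0,k]$.* Suppose that the word rises above $k+m/8$. By averaging, there is $z\in[k+m/32,k+m/16]$ such that at most $C$ steps start within $K$ of $z$.

Delete the steps starting above $z$, join the remaining runs, and correct the lamps near $z$. This removes at least $m/(16K)$ letters and adds a bounded number. The same argument applies if the word goes below $-m/8$.

In the remaining case, the descent covers an interval $V\subset[0,k]$ of length at least $m/4$. Each unit interval in $[0,k]$ is crossed once more upwards than downwards. Each unit interval in $V$ is therefore crossed at least three times.

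*Step 2: a local shortcut.* Let $(y_*,v)$ be an element of $\bar S$ of greatest height, so that $1\le v\le K$. Repeating this letter writes the periodic configuration
$$x_*=\sum_{i\in\mathbb Z}t^{iv}y_* .$$
Given integers $r,A,\ell$, call $z$ *good* if

* $[z-2\ell,z+2\ell]\subset V$;
* $x(z+i)=x_*(i)$ for $|i|\le r$;
* at most $A\ell$ steps start in $[z-\ell,z+\ell]$.

We claim that there is $r$ with the following property, for every $A$ and all $\ell$ sufficiently large in terms of $A$. If $z$ is good, the word can be shortened by reordering its steps and changing only steps that start in $[z-2\ell,z+2\ell]$.

Let $N(j)$ be the number of steps starting in $[z-j,z+j]$. For $K\le j\le\ell$, delete these steps. At most $1+N(j)-N(j-K)$ runs remain, because each run after the first is preceded by a step leaving the interval.

Join the lower runs, in their original order, into a path from $0$ to $z-j$. Join the upper runs into a path from $z+j$ to $k$. Connect these two paths by a single crossing that writes $x$ on the interval, and correct the lamps near $z\pm j$.

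If $j\le r$, a power of $(y_*,v)$ provides the crossing, up to bounded corrections at its ends. Otherwise we write the lamps one at a time. Thus there is $C_1\ge1$, independent of $r,A,\ell$, such that the number of added letters is at most
$$\tau(j)+C_1\big(N(j)-N(j-K)\big),\qquad
\tau(j)=\begin{cases}2j/v+C_1,&j\le r,\\ C_1j,&j>r.\end{cases}$$
All added steps start within $j+C$ of $z$.

Suppose that no choice of $j$ shortens the word. Put $q=(1-1/(2C_1))^{-1}>1$. Then, for $K\le j\le\ell$,
$$N(j)\ge2\tau(j)\quad\Longrightarrow\quad N(j)\ge qN(j-K). \tag{9}$$
A step crosses at most $v$ unit intervals. The triple crossings therefore give $N(j)\ge6(j-K)/v$. Hence there is $j_0\ge K$, independent of $r$, such that
$$N(j)\ge2(2j/v+C_1)\qquad\text{for }j_0\le j\le\ell. \tag{10}$$

Set $j_i=j_0+iK$. Choose $r\ge j_0$ so large that $q^{i-1}\ge2C_1j_i$ whenever $j_i>r$. We show by induction that $N(j_i)\ge q^i$ as long as $j_i\le\ell$.

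The case $i=0$ follows from (10). Suppose that $N(j_{i-1})\ge q^{i-1}$. If $j_i\le r$, then $N(j_i)\ge2\tau(j_i)$ by (10). If $j_i>r$, the same inequality follows from the monotonicity of $N$ and the choice of $r$. In both cases, (9) gives $N(j_i)\ge q^i$.

For large $\ell$, this exponential growth contradicts $N(\ell)\le A\ell$. The claim is proved.

*Step 3: there are many good points.* For the lamplighter group, $\xi(x)=x/2$ and $\lambda$ is the uniform product measure on $\{0,\frac12\}^{\mathbb Z}$. Apply Lemma 3.2 to the pattern $x_*|_{[-r,r]}$. Outside an event of probability $o(1)$, every interval $V\subset[0,k]$ of length at least $m/4$ contains at least $2^{-2r-4}m$ centres of this pattern.

At most $3C_0m/A$ points $z$ have more than $A\ell$ steps starting within distance $\ell$. Choose $A$ with $3C_0/A\le2^{-2r-5}$, and then fix $\ell$ as in Step 2. There are at least $2^{-2r-5}m-O(1)$ good points. For some fixed $\kappa>0$, we can select $\kappa m$ of them at mutual distances at least $5\ell$.

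Apply Step 2 at the selected points in turn. Each modification preserves the represented element and the multiset of steps near every other selected point. In particular, it preserves the step counts and triple crossings needed there. Each modification saves at least one letter, which proves the lemma. ∎

## Appendix: Free blocks

We use the following form of a standard splitting argument. For an integer $b$, the *blocks* of the walk are the products $X_{b(i-1)}^{-1}X_{bi}$, and its *skeleton* is the sequence $(H_{bi})_{i\ge0}$.

**Lemma A.1.** *Assume A1, and let $Y$ be a finite set of nontrivial commutators. There is an even $b$ such that, on an enlarged probability space, the blocks carry labels in $Y\cup\{*\}$ with the following properties. A block with a label in $Y$ is called free.*

*(i) Fix $n$. Let $\mathcal G$ be generated by the labels of the blocks completed by time $n$, the values of those labelled $*$, and the increments of the last incomplete block. The skeleton up to time $n$ is $\mathcal G$-measurable. Given $\mathcal G$, the free blocks are independent, and a block labelled $y$ is uniform on $\{e,y\}$.*

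*(ii) For all $A,r,\delta>0$ there is $v$ with the following property. Suppose that, at a stopping time, the skeleton is within $r$ of an even height $z$. With conditional probability at least $1-\delta$, each $y\in Y$ labels at least $A$ blocks starting at height $z$ among the next $v$ blocks.*

*Proof.* A commutator is represented by a word of even length in $\operatorname{supp}\mu$. Padding with pairs $gg^{-1}$, we find an even $b\ge2$ and $\varepsilon>0$ such that
$$\mu^{*b}\ge\varepsilon\sum_{y\in Y}(\delta_e+\delta_y).$$
Write $\mu^{*b}$ as a mixture of the uniform laws on the sets $\{e,y\}$ and a remainder. Label each block by its component, using $*$ for the remainder. Commutators have height zero, so (i) follows.

The heights of the elements of $\operatorname{supp}\mu$ generate $\mathbb Z$, and twice each of them is a possible increment of the skeleton. The skeleton is therefore an irreducible symmetric walk with bounded steps on $\mathbb Z$ or on $2\mathbb Z$. It is recurrent, so it visits $z$ infinitely often. At each visit, the next block has label $y$ with probability $2\varepsilon$. There are only finitely many starting positions within $r$ of $z$, and (ii) follows from translation invariance and the strong Markov property. ∎
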